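\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem*{TA}{Theorem A}

\begin{document}

\title[Dispersive blow-up sets]{The dispersive blow-up sets of the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a solution of the two dimensional Zakharov-Kuznetsov equation can undergo dispersive blow-up. Let $m\ge0$ be an integer and $m-\frac14<s\le m+1$. The sets on which the $m$-th derivatives of an $H^s$ solution with smooth initial datum become unbounded are characterized by a topological condition and by the vanishing of the capacity of order $\frac23(m+1-s)$ of their set of times. For $m=0$ this is blow-up of the amplitude, for every $s>-\frac14$ up to and including the energy space. The same characterization is proved for the generalized equation, in every dimension, when $s$ is near the Sobolev embedding threshold.
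\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of the initial value problem (IVP)
\begin{equation}\label{zk}
\begin{cases}
\p_tu+\p_1\Delta u+u^k\p_1u=0,\qquad x\in\R^d,\ t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $d\ge2$, $k\in\Z^+$ and $\p_1=\p_{x_1}$. The case $k=1$ is the Zakharov-Kuznetsov (ZK) equation, a model for ion-acoustic waves in a magnetized plasma \cite{KZ,LLS}, and $k\ge2$ gives the generalized (gZK) equations. Mass and energy are conserved, and the energy space is $H^1$.

For $d=2$ and $k=1$, Kinoshita \cite{Ki} proved that \eqref{zk} is locally well-posed in $H^s$ for $s>-\frac14$, and globally for $s\ge0$. He also showed that the flow is not $C^2$ when $s<-\frac14$. For $d=2$ and $k\ge2$, local well-posedness holds for $s>\max\{\frac12,1-\frac2k\}$ \cite{RV}, and solutions with $s\ge1$ and small $H^1$ norm are global \cite{LP1,LP2}. For $d\ge3$ it holds for $s>\frac d2-\frac2k$ (see \cite{HK} for $k=1$ and \cite{CL} for $k\ge2$), and solutions are global if $d=3$, $k=1$ and $s>1$ \cite{MP}.

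Our subject is dispersive blow-up: short waves which start far apart may focus at a point, so that a solution with smooth datum becomes singular without ceasing to exist. This was noticed for the linear KdV equation in \cite{BBM}. For the generalized KdV equation, Bona and Saut \cite{BS} found smooth data for which the solution, or one of its derivatives, tends to $+\infty$ at a prescribed discrete set of points; see also \cite{LS,LPS}, and \cite{BPSS} for Schr\"odinger equations. Let $U(t)=e^{-t\p_1\Delta}$ and write the solution of \eqref{zk} as
\begin{equation}\label{duh}
u(t)=U(t)u_0+z(t),\qquad z=-\tfrac1{k+1}\D(u^{k+1}),\qquad \D F(t)=\int_0^tU(t-t')\p_1F(t')\,dt'.
\end{equation}
The first result for the ZK equation is due to Linares, Pastor and Drumond Silva.

\begin{TA}[\cite{LPD}]
Let $d=2$, $k=1$ and $s\in[1,2)$. For some $u_0\in H^s\cap C^\infty$, which also lies in a weighted $L^2$ space, the global solution has the following property. For $t>0$, $u(t)$ is $C^1$ away from the origin, and it fails to be $C^1$ at the origin exactly when $t\in\Z^+$. The term $z(t)$ is $C^1$ for all $t>0$.
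\end{TA}

These singularities are conical points, at which the gradient stays bounded. The same paper treats $k\ge2$. In three dimensions, Ban and Shan \cite{BSh} obtained solutions which fail to be $C^1$ on a null set of times containing the positive rationals. For $k\ge2$, general smoothing estimates for $z$ in Sobolev spaces were proved in \cite{COS,CL}.

These works give examples of singular sets. Our aim is to find all of them. For an integer $m\ge0$, define the blow-up set of order $m$ by
\[
\Sigma_m(u)=\{(x,t):\ \nabla^mu(t)\text{ is not a bounded function on any neighborhood of }x\}.
\]
Let $\kappa_\alpha(t)=|t|^{-\alpha}$ for $0<\alpha<1$, and $\kappa_0(t)=\log^+(1/|t|)$. A Borel set $E\subset\R$ has \emph{zero $\alpha$-capacity} if $\mu(E)=0$ for every finite positive measure $\mu$ with $\iint\kappa_\alpha(t-t')\,d\mu\, d\mu<\infty$. We call $S\subset\R^d\times\R$ \emph{$\alpha$-admissible} if
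\begin{itemize}
\item every slice $S_t=\{x:(x,t)\in S\}$ is closed, and
\item for every closed ball $Q$, the set $E_Q=\{t:S_t\cap Q\ne\emptyset\}$ is a $G_\delta$ set of zero $\alpha$-capacity.
\end{itemize}
Our main result concerns the solutions given by Kinoshita's theory.

\begin{theorem}\label{main1}
Let $d=2$, $k=1$, $m\ge0$,
\[
m-\tfrac14<s\le m+1,\qquad \alpha=\tfrac23(m+1-s).
\]
Let $I=\R$ if $s\ge0$, and $I=[-T,T]$, with $T>0$ arbitrary, if $s<0$.
\begin{enumerate}
\item[(i)] If $u$ is a solution on $I$ with $u_0\in H^s$, then $\Sigma_m(u)$ is $\alpha$-admissible. Moreover, $\nabla^mu(t)$ is bounded and continuous for all $t\in I$ outside a set of zero $\alpha$-capacity.
\item[(ii)] Conversely, let $S\subset\R^2\times(I\setminus\{0\})$ be $\alpha$-admissible. There is $u_0\in H^s\cap C^\infty$, with $\nabla^mu_0\in L^\infty$ and arbitrarily small $H^s$ norm, whose solution exists on $I$ and satisfies
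\[
\Sigma_m(u)=S,\qquad u(t)\in C^m(\R^2\setminus S_t)\quad\text{for all }t\in I.
\]
The function $\nabla^mz$ is continuous on $\R^2\times I$. If $S$ is closed, $\nabla^mu$ is continuous in $(x,t)$ off $S$.
\end{enumerate}
\end{theorem}

A smooth datum forces $S_0=\emptyset$, so this is a complete description of the blow-up sets arising from smooth data. For example, take $m=0$ and $s=1$. Smooth bounded data of finite energy can produce infinite amplitude exactly on any closed set whose times are nonzero and have zero logarithmic capacity. This includes $\R^2\times\{1\}$, and $\{0\}\times E$ for suitable Cantor sets $E$. For the failure of $C^m$ regularity, as in Theorem A, we get the following.

\begin{corollary}\label{cor}
Let $m,s,\alpha$ be as in Theorem \ref{main1}, with $s\ge0$. A set $E\subset\R\setminus\{0\}$ equals $\{t:u(t)\notin C^m(\R^2)\}$ for some solution with $u_0\in H^s\cap C^\infty$ if and only if $E$ is a $G_{\delta\sigma}$ set of zero $\alpha$-capacity. In particular, $E$ may be exactly the set of positive rationals, and the largest possible Hausdorff dimension of $E$ is $\alpha$.
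\end{corollary}

\begin{remark}
If $s>m+1$ there is no blow-up, by Sobolev embedding. For $m=0$ the lower bound on $s$ is that of the well-posedness theory. For $m\ge1$, the last assertion of (i) is false when $-\frac14<s<m-\frac14$ (Proposition \ref{sharp}). We do not treat the endpoint $s=m-\frac14$.
\end{remark}

The proof has a linear and a nonlinear part. At a fixed point of space, a free $H^s$ solution behaves like a potential in the time variable. Part (i) is therefore an analogue of Beurling's theorem on exceptional sets \cite{Be}, and we prove it by the classical linearization and $TT^*$ argument. Related estimates for fractal measures appear in \cite{BBCR}, in space, and in \cite{LLR}, in time. For part (ii) we superpose waves whose focusing times are distributed according to equilibrium measures. This follows the construction by Deny \cite{De} and Choquet \cite{Ch} of potentials which are infinite exactly on a given polar $G_\delta$ set.

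The main difficulty is to show that $\nabla^mz$ is continuous for such rough data. In place of the weights of \cite{LPD,BSh}, we use that $|\widehat u_0|$ has a good majorant which is constant on the level curves of the dispersion relation. This is a form of angular regularity, which is known to improve bilinear estimates for Schr\"odinger systems \cite{HKO}. It gives a gain of almost one derivative for $z$, which suffices when $s>m$. For $s\le m$ we estimate $z$ pointwise.

\medskip
{\bf Higher powers and dimensions.} Near the Sobolev threshold the nonlinear part is simpler. The decay of the fundamental solution is enough, as in \cite{BS,BPSS}.

\begin{theorem}\label{main2}
Let $d\ge2$, $k\ge1$, $m\ge0$,
\begin{equation}\label{range}
m+\tfrac{d-1}2<s\le m+\tfrac d2,\qquad s\ge\tfrac d2-\tfrac1k,\qquad \alpha=\tfrac13(2m+d-2s).
\end{equation}
Let $I=[-T,T]$ with $T>0$ arbitrary. One may take $I=\R$ if $d=2$ and $s\ge1$, or if $d=3$ and $k=1$. Then (i) and (ii) of Theorem \ref{main1} hold in $\R^d$, for solutions $u\in C(I:H^s)$ of \eqref{duh}.

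If $s=m+\frac d2$ and $S$ is closed and countable, the datum in (ii) can be chosen so that $\la x\ra^ru_0\in L^2$ for all $r<s/2$, and $\p_1^mu(x,t)\to+\infty$ as $(x,t)\notin S$ tends to any point of $S$.
\end{theorem}

The last assertion is the analogue of the Bona-Saut theorem. With $d=2$, $m=1$, $s=2$ and $S=\{0\}\times\Z^+$, it contains Theorem A and its version for $k\ge2$. When $I=\R$, Corollary \ref{cor} extends to this setting with the same proof. We do not claim that the lower bound on $s$ in \eqref{range} is optimal.

Section \ref{s2} contains preliminary estimates, and Section \ref{s3} treats the linear problem. Theorem \ref{main1} and Corollary \ref{cor} are proved in Section \ref{s4}, and Theorem \ref{main2} in Section \ref{s5}.

\section{Notation and Preliminary Estimates}\label{s2}

The symbol of $U(t)$ is $e^{it\phi(\xi)}$, where $\phi(\xi)=\xi_1|\xi|^2$ and $\xi=(\xi_1,\xi')$. We set
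\[
\Gamma_\delta=\{|\xi'|\le\delta|\xi_1|\},\qquad\Gamma=\Gamma_{1/20}.
\]
The letters $L,M,N$ denote dyadic numbers $\ge1$, and $f_N=P_Nf$ is the usual inhomogeneous Littlewood-Paley decomposition. For $N\ge2$ the symbol of $P_N$ is supported in $N/2\le|\xi|\le2N$. If $N$ is the largest frequency present, $A\lessapprox B$ means that $A\le C_\e N^\e B$ for every $\e>0$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. The total mass of a measure is $\|\mu\|$.

We always have $3\alpha=2m+d-2s$ and $0\le\alpha<\frac56$. With $\kappa=\kappa_\alpha$, it follows that
\begin{equation}\label{sum}
\sum_NN^{3\alpha}\la N^3t\ra^{-5/6}\lesssim1+\kappa(t).
\end{equation}

The Bourgain space $X^{s,b}$ has norm $\|\la\xi\ra^s\la\tau-\phi(\xi)\ra^b\,\widetilde v(\xi,\tau)\|_{L^2}$, where $\widetilde v$ is the space-time Fourier transform. If $b>\frac12$, every $v\in X^{s,b}$ is a superposition of free solutions:
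\begin{equation}\label{transfer}
v(t)=\int e^{i\lambda t}U(t)v^\lambda\,d\lambda,\qquad\int\|v^\lambda\|_{H^s}\,d\lambda\lesssim\|v\|_{X^{s,b}}.
\end{equation}

We use non-stationary phase in the following form. Suppose that, on $\supp a$, we have $|\nabla\Phi|\gtrsim A$, $|\p^\gamma\Phi|\lesssim A\ell^{1-|\gamma|}$ for $|\gamma|\ge2$, and $|\p^\gamma a|\lesssim\ell^{-|\gamma|}$ for all $\gamma$. Then
\begin{equation}\label{nsp}
\Big|\int e^{i\Phi}a\Big|\lesssim_p(A\ell)^{-p}\,|\supp a|.
\end{equation}

\begin{lemma}\label{kernel}
Let $\psi$ range over a bounded subset of $C_c^\infty(\{\frac14\le|\xi|\le4\})$, and let $\Psi(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}\psi(\xi)\,d\xi$.
\begin{enumerate}
\item[(a)] $|\Psi(x,t)|\lesssim\la t\ra^{-5/6}$.
\item[(b)] $|\Psi(x,t)|\lesssim_p(1+|x|+|t|)^{-p}$ unless $|x|\sim|t|$. The same bound holds if $\supp\psi\subset\Gamma$ and $x\notin\Gamma_{1/10}$.
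\item[(c)] $|\Psi(x,t)|\lesssim(1+|x|+|t|)^{-1}$ if $\supp\psi\subset\Gamma_{1/5}$, or if $d=2$ and $x\in\Gamma_{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla\phi=(3\xi_1^2+|\xi'|^2,2\xi_1\xi')$. Thus $|\nabla\phi|\sim|\xi|^2$ and $\nabla\phi(\Gamma)\subset\Gamma_{1/30}$, which gives (b). The Hessian determinant is $4(2\xi_1)^{d-2}(3\xi_1^2-|\xi'|^2)$. It does not vanish on $\Gamma_{1/5}\setminus\{0\}$, and for $d=2$ it vanishes only where $\nabla\phi$ has slope $\pm1/\sqrt3$. Hence (c) follows from (b) and stationary phase.

For $d=2$, a linear change of variables turns $\phi$ into $\xi_1^3+\xi_2^3$ \cite{GH}. After a partition of unity, one variable is bounded away from zero on $\supp\psi$. Expand $\psi$ into an absolutely convergent series of tensor products. Van der Corput's lemma then gives $\la t\ra^{-1/2}\la t\ra^{-1/3}$. For $d\ge3$ and fixed $\xi_1$, the integral in $\xi'$ is a Schr\"odinger evolution at time $t\xi_1$. So for $0<\lambda\lesssim1$,
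\begin{equation}\label{slab}
\Big|\int_{\lambda/2\le|\xi_1|<\lambda}e^{i(x\cdot\xi+t\phi(\xi))}\psi(\xi)\,d\xi\Big|\lesssim\lambda\la\lambda t\ra^{-(d-1)/2}.
\end{equation}
Summing over dyadic $\lambda$ gives (a).
\end{proof}

\subsection{Additional tools}
We need two classical facts of potential theory \cite[Chapter II]{La}. First, a Borel set of zero capacity lies in open sets of arbitrarily small capacity. Second, an open set $O$ of small diameter has an equilibrium measure $\nu$ supported in $\overline O$. Its mass is the capacity of $O$, the potential $\kappa*\nu$ is bounded on $\R$ by a fixed constant, and $\kappa*\nu\ge1$ a.e.\ in $O$. The last inequality then holds everywhere in $O$, because by dominated convergence $\kappa*\nu(t)$ is the limit of its averages over small intervals centered at $t$.

\begin{lemma}\label{potential}
Let $E$ have zero $\alpha$-capacity, let $V\supset E$ be open, let $h:V\to[1,\infty)$ be continuous, and let $\e>0$. There is a positive measure $\nu$ on $V$ such that
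\[
\int h\,d\nu\le\e,\qquad\kappa*\nu\le C_0\ \text{ on }\R,\qquad\kappa*\nu\ge1\ \text{ on }E,
\]
where $C_0$ depends only on $\alpha$. If $E$ is closed, $\nu$ can be taken with a density which is locally bounded on $\R$.
\end{lemma}

\begin{proof}
Write $V$ as a locally finite union of short compact intervals $J_i$ whose doubles $2J_i$ are compactly contained in $V$ and have bounded overlap. If $E\cap J_i=\emptyset$, let $\nu_i=0$. Otherwise let $\nu_i$ be the equilibrium measure of an open set $O_i$ with $E\cap J_i\subset O_i\subset\frac32J_i$. Choose its capacity so small that $\int h\,d\nu_i\le2^{-i-1}\e$ and $\kappa*\nu_i\le2^{-i-1}$ outside $2J_i$. Then $\nu=\sum\nu_i$ has the required properties.

If $E$ is closed, then $E\cap J_i$ is a compact subset of $O_i$, so we may convolve $\nu_i$ with a narrow mollifier. In this case only finitely many $\nu_i$ charge a given bounded interval.
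\end{proof}

\section{Linear singularities}\label{s3}

In this section $d\ge2$ is arbitrary.

\subsection{The necessary conditions}

\begin{proposition}\label{nec}
Let $v\in X^{s,b}$ with $b>\frac12$. Then $\nabla^mv(t)$ is bounded and continuous for all $t$ outside a set of zero $\alpha$-capacity, and $\Sigma_m(v)$ is $\alpha$-admissible. The set $\{t:v(t)\notin C^m\}$ is $G_{\delta\sigma}$.
\end{proposition}

\begin{proof}
We begin with the topological assertions. The slices of $\Sigma_m(v)$ are closed by definition. For open $O$, the function $t\mapsto\|\nabla^mv(t)\|_{L^\infty(O)}\in[0,\infty]$ is lower semicontinuous, so it is infinite on a $G_\delta$ set. By compactness, $t\in E_Q$ if and only if this norm is infinite on the $1/j$-neighborhood of $Q$ for every $j$. Hence $E_Q$ is $G_\delta$. Also, $v(t)\in C^m$ if and only if a fixed sequence of mollifications of $\nabla^mv(t)$ is locally uniformly Cauchy. This is an $F_{\sigma\delta}$ condition on $t$.

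Now let $\mu$ be a finite measure of finite energy. We claim that
\begin{equation}\label{max}
\int\|U(t)f\|_{L^\infty}\,d\mu(t)\lesssim_\mu\|f\|_{H^{s-m}}
\end{equation}
for band-limited $f\in L^2$. It suffices to bound $\int\theta(t)\,U(t)f(x(t))\,d\mu$ for Borel functions $x(t)$ and $|\theta(t)|\le1$. By the Cauchy-Schwarz inequality, this reduces to bounding
\begin{align*}
\int\la\xi\ra^{2m-2s}\Big|\int\theta(t)e^{i(x(t)\cdot\xi+t\phi(\xi))}d\mu\Big|^2d\xi
\lesssim\|\mu\|^2+\sum_NN^{3\alpha}\iint\la N^3(t-t')\ra^{-5/6}d\mu\,d\mu.
\end{align*}
Here we decomposed dyadically, expanded the square and used Lemma \ref{kernel}(a). The right side is finite by \eqref{sum}, which proves \eqref{max}.

By \eqref{transfer}, we get $\int\|\nabla^mg(t)\|_{L^\infty}d\mu\lesssim\|g\|_{X^{s,b}}$ for $g$ band-limited in $x$. Choose $N_j\to\infty$ so that the functions $(P_{\le N_{j+1}}-P_{\le N_j})v$ have summable norms in $X^{s,b}$. Then $\nabla^mP_{\le N_j}v(t)$ converges uniformly for $\mu$-a.e.\ $t$. Since $\mu$ was arbitrary, the proposition follows.
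\end{proof}

\subsection{Building blocks}
Fix an even smooth function $a\ge0$, supported in $\Gamma\cap\{|\xi|\ge2\}$, which is homogeneous of degree $3\alpha-d$ and not identically zero for $|\xi|\ge4$. For $y\in\R^d$ and a finite positive measure $\nu$ on $\R$, define the real free solution
\[
w[y,\nu](x,t)=\iint e^{i((x-y)\cdot\xi+(t-t')\phi(\xi))}(i\xi_1)^{-m}a(\xi)\,d\xi\,d\nu(t').
\]
If $w=w[y,\nu]$, its dyadic pieces satisfy
\begin{equation}\label{rep}
\p^\beta w_N(x,t)=N^{3\alpha-m+|\beta|}\int\Psi\big(N(x-y),N^3(t-t')\big)\,d\nu(t'),
\end{equation}
with $\Psi$ as in Lemma \ref{kernel} and $\supp\psi\subset\Gamma$. Lemma \ref{kernel}(b) gives $|\Psi(x,t)|\lesssim\la x\ra^p\la t\ra^{-p}$. Hence, for $p$ large in terms of $\beta$,
\begin{equation}\label{smooth}
\sum_N|\p^\beta w_N(x,0)|\lesssim\la x-y\ra^p\int|t'|^{-p}\,d\nu(t').
\end{equation}

\begin{lemma}\label{block}
Suppose that $\|\nu\|\le1$ and $\kappa*\nu\le C_0$, and let $w=w[y,\nu]$. Then:
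\begin{enumerate}
\item[(a)] $\|w(0)\|_{H^s}\lesssim\|\nu\|^{1/2}$.
\item[(b)] $\sum_N\|\nabla^mw_N(t)\|_{L^\infty}\lesssim\|\nu\|+\kappa*\nu(t)$. In particular $|\nabla^mw|\le C_1$, and $\nabla^mw$ is continuous in $x$ for each $t$. It is jointly continuous if $\nu$ has a locally bounded density.
\item[(c)] $|\nabla^mw(x,t)|\lesssim\sum_N(N|x-y|)^{-1/6}\min\{1,N^{3\alpha}\|\nu\|\}$.
\item[(d)] $\p_1^mw(y,t)\ge2c_1\,\kappa*\nu(t)-C\|\nu\|$ for a constant $c_1>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the proof of \eqref{max}, $\|w(0)\|_{H^s}^2\lesssim\iint(1+\kappa(t-t'))\,d\nu\,d\nu$. This gives (a). Part (b) follows from \eqref{rep}, Lemma \ref{kernel}(a) and \eqref{sum}. If the density is locally bounded, the $N$-th term is $O(N^{3\alpha-5/2})$ locally uniformly in $t$, which gives joint continuity. For (c), use $|\Psi(x,t)|\lesssim\la x\ra^{-1/6}\la t\ra^{-5/6}$, a consequence of Lemma \ref{kernel}(c).

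Finally, $\p_1^mw(y,\cdot)=K*\nu$, where $K(t)=\int\cos(t\phi(\xi))a(\xi)\,d\xi$ is summed dyadically. The function $\phi$ does not vanish on $\Gamma\setminus\{0\}$. For $0<\alpha<1$, the integral $\int_0^\infty\tau^{\alpha-1}\cos(t\tau)\,d\tau$ is a positive multiple of $|t|^{-\alpha}$, while $\int_1^\infty\tau^{-1}\cos(t\tau)\,d\tau=\kappa_0(t)+O(1)$. Polar coordinates therefore give $K=2c_1\kappa+O(1)$ with $c_1>0$, which proves (d).
\end{proof}

\subsection{Prescribing the blow-up set}
For $\delta>0$ let
\[
[\mu]_\delta=\sup_J\frac{\mu(J)}{\min\{1,|J|\}^{\alpha-\delta}},
\]
where $J$ runs over all intervals of positive length, including $\R$. We shall use free solutions of the form
\begin{equation}\label{class}
w=\sum_nw[x_n,\mu_n],\qquad\sum_n\la x_n\ra^p[\mu_n]_\delta<\infty\quad\text{for all }p,\delta>0.
\end{equation}

\begin{proposition}\label{linear}
Let $S\subset\R^d\times(\R\setminus\{0\})$ be $\alpha$-admissible. There is a free solution $w$ of the form \eqref{class} such that $w(0)\in H^s\cap C^\infty$ has arbitrarily small $H^s$ norm, $\nabla^mw(0)\in L^\infty$, $\Sigma_m(w)=S$, and $w(t)\in C^m(\R^d\setminus S_t)$ for all $t$. If $S$ is closed, $\nabla^mw$ is jointly continuous off $S$.
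\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Choose closed balls $Q_n$, with distinct centers $x_n$ and radii tending to zero, such that every point lies in infinitely many of them. Put $E_n=E_{Q_n}$. Let $B_1,B_2,\dots$ be the closed rational balls, and write $E_{B_i}=\bigcap_nO_{i,n}$ with $O_{i,n}$ open and decreasing in $n$. Define the open sets
\[
V_n=\{t\ne0:\ \dist(t,E_n)<1/n\}\cap\bigcap_{i\le n,\ Q_n\subset B_i}O_{i,n}.
\]
Then $E_n\subset V_n$. Fix $A\ge2+2C_1/c_1$. Choose $r_n>0$ so that $B(x_n,r_n)\subset Q_n$ and
\begin{equation}\label{radii}
A^n\big(2r_n/|x_n-x_j|\big)^d\le2^{-n}\qquad\text{for all }j<n.
\end{equation}

Let $\nu_n$ be given by Lemma \ref{potential} for $E_n\subset V_n$, the function $h(t)=e^{1/|t|}+\kappa(\dist(t,V_n^c))$, and a number $\e_n\le(2A\la x_n\ra)^{-n^2}$. We take $\nu_n=0$ if $E_n$ is empty. Set $\mu_n=A^n\nu_n$ and $w^n=w[x_n,\mu_n]$. By Lemma \ref{block}, $|\nabla^mw^n|\le C_1A^n$. By the same lemma we can take $\e_n$ so small that $\|w^n(0)\|_{H^s}\le2^{-n}\e$, for a given $\e>0$, and
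\begin{align}
|\nabla^mw^n|&\le2^{-n}\quad\text{outside }B(x_n,r_n)\times V_n,\label{small}\\
\p_1^mw^n(x_n,t)&\ge c_1A^n\quad\text{for }t\in E_n.\label{large}
\end{align}
For \eqref{small} we used part (b) of the lemma when $t\notin V_n$, and part (c) when $|x-x_n|\ge r_n$.

Let $w=\sum w^n$. The datum $w(0)$ is smooth by \eqref{smooth}, and $\nabla^mw(0)$ is bounded by \eqref{small}. Since $\kappa*\nu_n\le C_0$, we have $\nu_n(J)\lesssim\min\{|J|^\alpha,\e_n\}$. Together with the bound on $\e_n$, this gives \eqref{class}.

\emph{Step 2: regularity off $S$.} Let $(x,t)\notin S$. Since $S_t$ is closed, some $B_i$ contains $x$ in its interior and does not meet $S_t$. Then $t\notin O_{i,n}$ for large $n$. Let $B'$ be a small ball about $x$. For large $n$, either $Q_n\cap B'=\emptyset$, or $Q_n\subset B_i$ and so $t\notin V_n$. By \eqref{small}, the series $\sum\nabla^mw^n(t)$ converges uniformly on $B'$. Thus $w(t)$ is $C^m$ near $x$.

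If $S$ is closed, so is $E_n$, and we can take each $\nabla^mw^n$ jointly continuous. The set $Q_n\times V_n$ lies within distance $o(1)$ of $S$. Hence the series converges locally uniformly off $S$.

\emph{Step 3: blow-up on $S$.} Let $(x,t)\in S$. For infinitely many $n$ we have $x\in Q_n$, and hence $t\in E_n$. Along these indices $x_n\to x$. Fix such an $n$, and pair $\p_1^mw(t)$ with $r^{-d}\varphi((\cdot-x_n)/r)$, where $\varphi\ge0$ is smooth, is supported in the unit ball, and has integral one.

As $r\to0$, the terms $w^j$ with $j\le n$ contribute their values at $x_n$. By \eqref{large}, these add up to at least $c_1A^n-C_1\sum_{j<n}A^j\ge c_1A^n/2$. Now let $j>n$. If $B(x_j,r_j)$ meets $B(x_n,r)$, then $r\ge|x_j-x_n|/2$. So by \eqref{radii} and \eqref{small}, $w^j$ contributes $O(2^{-j})$ for every $r$. It follows that the $L^\infty$ norm of $\p_1^mw(t)$ on any neighborhood of $x_n$ is at least $c_1A^n/2-C$. Therefore $(x,t)\in\Sigma_m(w)$.
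\end{proof}

\section{Proof of nonlinear smoothing for $k=1$}\label{s4}

Here $d=2$ and $k=1$. We first recall the local theory, which is stated in \cite{Ki} in symmetrized coordinates.

\begin{theorem}[{\cite[Theorem 3.1]{Ki}}]\label{lwp}
For every $s>-\frac14$ there are $b\in(\frac12,1)$ and $\e_0>0$ such that
\begin{equation}\label{bil}
\|\p_1(fg)\|_{X^{s,b-1+\e_0}}\lesssim\|f\|_{X^{s,b}}\|g\|_{X^{s,b}}.
\end{equation}
\end{theorem}

For $s>0$ we use the $b$ which corresponds to $s=0$. On each compact interval of existence, the solution is the restriction of a function in $X^{s,b}$. Solutions are global if $s\ge0$, and in all cases they exist on a given interval $[-T,T]$ if the datum is small enough.

The goal of this section is the following result.

\begin{proposition}\label{cont}
Let $m-\frac14<s\le m+1$, let $w$ be of the form \eqref{class} with $w(0)\in H^s$, and let $u=w+z$ be a solution on $[-T,T]$ with datum $w(0)$. Then $\nabla^mz$ is continuous on $\R^2\times[-T,T]$.
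\end{proposition}

We consider only positive times, since negative times are treated in the same way. Write $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. We shall use the identities
\begin{align}
\Omega(\xi,\eta):=\phi(\xi+\eta)-\phi(\xi)-\phi(\eta)&=\nabla\phi(\xi)\cdot\eta+\nabla\phi(\eta)\cdot\xi,\label{res}\\
\nabla\phi(\xi)\wedge\nabla\phi(\eta)&=2(\xi\wedge\eta)(3\xi_1\eta_1-\xi_2\eta_2).\label{wedge}
\end{align}

\subsection{A trilinear estimate}
If $\widehat f$ is supported in $\Gamma\cap\{|\xi|\ge2\}$, define
\[
\|f_N\|_Y=\inf\big\{N^{-1/2}\|H\|_{L^2(\R)}:\ |\widehat{f_N}|\le H\circ\phi\big\}.
\]
This quantity is subadditive and invariant under $U(t)$. Since $\p_1\phi\sim N^2$ on the support, $\|f_N\|_{L^2}\lesssim\|f_N\|_Y$.

For an interval $J$, let $w^J$ be obtained from $w$ by restricting every $\mu_n$ to $J$. We claim that, for $L\le N$ and $|J|\ge1/N$,
\begin{equation}\label{wbounds}
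\|w_N\|_{L^\infty_{x,t}}\lessapprox N^{-m},\qquad\|w^J_L\|_Y\lessapprox L^{-s}\min\{1,|J|\}^{\alpha/2}.
\end{equation}
Indeed, $\int\la L^3(t-t')\ra^{-1}d\mu_n(t')\lesssim L^{-3\alpha+3\delta}[\mu_n]_\delta$. The first bound follows from this, \eqref{rep} and Lemma \ref{kernel}(c). For the second, let $\mu=\mu_n|_J$. The corresponding block has the majorant $H=CL^{3\alpha-2-m}|\widehat\mu|\,\mathbf 1_{[-8L^3,8L^3]}$, and
\[
\int_{|\tau|\le8L^3}|\widehat\mu|^2\,d\tau\lesssim L^3\iint\la L^3(t-t')\ra^{-2}d\mu\,d\mu\lesssim L^{3-3\alpha+3\delta}[\mu_n]_\delta\,\mu_n(J).
\]
Since $\frac32\alpha-1-m=-s$, summing in $n$ proves the claim. The same bounds hold for any part of the sum \eqref{class}.

Fix a large dyadic constant $C_*$.

\begin{lemma}\label{tri}
Let $L\le N$, and let $\widehat f$ be supported in $\Gamma\cap\{|\xi|\ge2\}$. Assume either
\begin{enumerate}
\item[(A)] $L<N/C_*$, and put $\|g_L\|_*=\|g_L\|_{L^2}$; or
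\item[(B)] $L\ge N/C_*$ and $\supp\widehat g\subset\Gamma\cap\{|\xi|\ge2\}$, and put $\|g_L\|_*=\|g_L\|_Y$.
\end{enumerate}
Then, uniformly in $\lambda\in\R$,
\[
\iint\frac{|\widehat{f_N}(\xi)\,\widehat{g_L}(\eta)\,\widehat h(\xi+\eta)|}{\la\Omega(\xi,\eta)-\lambda\ra}\,d\xi\,d\eta\lessapprox N^{-2}\|f_N\|_Y\|g_L\|_*\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=-\xi-\eta$. Then $-\Omega=\phi(\xi)+\phi(\eta)+\phi(\zeta)$ is symmetric in the three frequencies. In case (A) we exchange the names of $\eta$ and $\zeta$. In case (B) we split the integral according to which of $|\xi|,|\eta|$ is larger, and call that frequency $\xi$. Since $|\Omega|\lesssim N^3$, at the cost of a logarithm we may replace the weight by the indicator of $|\Omega-\lambda|\le1$, for arbitrary $\lambda$. So it suffices to prove, for nonnegative $H,F_1,F_2$, that
\begin{equation}\label{tri2}
\iint_{\mathcal R}H(\phi(\xi))F_1(\eta)F_2(\zeta)\,d\xi\,d\eta\lessapprox N^{-5/2}\|H\|_{L^2}\|F_1\|_{L^2}\|F_2\|_{L^2},
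\end{equation}
where $\mathcal R$ is defined by
\[
\xi\in\Gamma,\quad\eta\in\Gamma_{1/10},\quad|\xi|\sim|\eta|\sim N,\quad|\eta|\le\tfrac32|\xi|,\quad|\Omega-\lambda|\le1.
\]
Split $\mathcal R$ into $O(\log N)$ pieces $\mathcal R_W$. For dyadic $W>N^{-2}$ we require $|\xi\wedge\eta|\sim NW$, and for $W=N^{-2}$ we require $|\xi\wedge\eta|\le NW$.

First fix $\eta$. Then $\xi$ lies in a strip of width $O(W)$ parallel to $\eta$. By \eqref{res},
\[
\eta\cdot\nabla_\xi\Omega=\nabla\phi(\eta)\cdot(2\xi+\eta).
\]
This has size $N^3$, because $|2\xi_1+\eta_1|\ge\frac25|\xi|$, $|2\xi_2+\eta_2|\le\frac14|\xi|$ and $\nabla\phi(\eta)\in\Gamma_{1/15}$. As $\Omega$ is a polynomial, the set of possible $\xi$ has measure $O(WN^{-2})$.

Next fix $\zeta$, and suppose that $W>N^{-2}$. By \eqref{wedge}, the map $\xi\mapsto(\phi(\xi),\phi(\xi+\zeta))$ has Jacobian of size $N^3W$ on $\mathcal R_W$. By B\'ezout's theorem it is at most nine-to-one there. Given its first coordinate, the condition $|\Omega-\lambda|\le1$ confines the second to an interval of length $2$. Hence
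\[
\int\mathbf 1_{\mathcal R_W}H(\phi(\xi))^2\,d\xi\lesssim(N^3W)^{-1}\|H\|_{L^2}^2.
\]
This also holds for $W=N^{-2}$, simply because $\p_1\phi\sim N^2$.

By the Cauchy-Schwarz inequality, the square of the integral over $\mathcal R_W$ is at most
\[
\iint_{\mathcal R_W}F_1(\eta)^2\cdot\iint_{\mathcal R_W}H(\phi(\xi))^2F_2(\zeta)^2\lesssim N^{-5}\|H\|_{L^2}^2\|F_1\|_{L^2}^2\|F_2\|_{L^2}^2.
\]
Summing in $W$ gives \eqref{tri2}.
\end{proof}

\subsection{Estimates in Sobolev spaces}

\begin{lemma}\label{gain}
Under the hypotheses of Proposition \ref{cont}, $\sup_{|t|\le T}\|z(t)\|_{H^r}<\infty$ for every
\[
r<\rho:=1+s+\min\{s,0\}.
\]
\end{lemma}

\begin{proof}
We may assume $r\ge s$. Extend $w$ and $z$ from $[0,T]$ to elements of $X^{s,b}$. Write $u^2=F+\Lambda z$, where
\[
F=w^2+2\sum_Nw_Nz_{<N/C_*},\qquad\Lambda y=\sum_Nq_Ny_N,\qquad q_N=2w_{\le C_*N}+z_{\le N}+z_{<N}.
\]
Let $F_K$ and $\Lambda_K$ retain the dyadic terms with $N\le K$, where in $F$ the index $N$ is the larger frequency. The adjoint of $\Lambda_K$ is $\Lambda_K^*h=\sum_{N\le K}P_N(q_Nh)$. In each of its terms, the frequency of $h$ is at most a constant times the output frequency. The norms in \eqref{bil} depend only on the modulus of the Fourier transform. Hence, uniformly in $K$,
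\begin{equation}\label{para}
\|\p_1\Lambda_Ky\|_{X^{s,b-1+\e_0}}\lesssim\|y\|_{X^{s,b}},\qquad
\|\p_1\Lambda_K^*h\|_{X^{s',b-1+\e_0}}\lesssim\|h\|_{X^{s',b}}\quad(s'\le s).
\end{equation}
For the same reason, $\p_1(F-F_K)$ and $\p_1(\Lambda-\Lambda_K)z$ tend to zero in $X^{s,b-1+\e_0}$.

Given $t_0\in[0,T]$ and a Schwartz function $g_0$, consider the linear problems
\begin{align*}
\p_ty+\p_1\Delta y&=-\tfrac12\p_1(F_K+\Lambda_Ky),&y(0)&=0,\\
\p_tg+\p_1\Delta g&=-\tfrac12\Lambda_K^*\p_1g,&g(t_0)&=g_0.
\end{align*}
Their right sides are band-limited, so both solutions are continuous with values in $H^\infty$. The function $h=\p_1g$ solves $\p_th+\p_1\Delta h=-\frac12\p_1\Lambda_K^*h$. We now use \eqref{para} and the standard $X^{s,b}$ iteration \cite{GTV}, on a number of subintervals independent of $K$. It shows that $y\to z$ in $C([0,T]:H^s)$ as $K\to\infty$, and that on $[0,T]$
\[
\|h\|_{X^{-r-1,b}}\lesssim\|\p_1g_0\|_{H^{-r-1}}\lesssim\|g_0\|_{H^{-r}}.
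\]
Differentiating $\int yg\,dx$ in time gives
\begin{equation}\label{dual}
\int y(t_0)g_0\,dx=\frac12\int_0^{t_0}\!\!\int F_Kh\,dx\,dt.
\end{equation}

Every term of $F_K$ has the form $w_Nv_L$ with $L\le N$, where either $v=w$, or $v=z$ and $L<N/C_*$. Apply \eqref{transfer} to $h$ and $z$. The time integral then produces a factor $O(\la\Omega-\lambda\ra^{-1})$. By Lemma \ref{tri} and \eqref{wbounds}, for $M\lesssim N$,
\[
\Big|\int_0^{t_0}\!\!\int w_Nv_Lh_M\,dx\,dt\Big|\lessapprox N^{-2-s}L^{-s}M^{r+1}\|g_0\|_{H^{-r}}\lesssim N^{r-\rho}\|g_0\|_{H^{-r}}.
\]
This is summable. So \eqref{dual} bounds $\|y(t_0)\|_{H^r}$ uniformly in $K$ and $t_0$, and we let $K\to\infty$.
\end{proof}

If $s>m$, then $\rho>m+1$. By interpolation, $z$ is continuous with values in $H^r$ for some $r>m+1$, and Proposition \ref{cont} follows.

\subsection{Pointwise estimates}
Assume now that $m-\frac14<s\le m$. Then $\rho>m+\frac12$ and $\rho>s$, and uniformly in time
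\[
\|w_N\|_{L^2}\lesssim N^{-s},\qquad\|z_N\|_{L^2}\lessapprox N^{-\rho}.
\]
Let $x_0$ lie in a bounded set, $t_0\in[0,T]$ and $|\beta|=m$. By \eqref{bil}, $\p^\beta z$ is a sum, with bounded coefficients and in the sense of distributions, of the continuous functions
\[
\I=\p^\beta P_M\D(f_Ng_L)(x_0,t_0)=\int_0^{t_0}\!\!\int G(x_0-x,t_0-t)\,f_Ng_L(x,t)\,dx\,dt.
\]
Here $f,g\in\{w,z\}$, $L\le N$ and $M\lesssim N$. For $M\ge2$ we have $G(x,t)=M^{m+3}\Psi(Mx,M^3t)$, with $\Psi$ as in Lemma \ref{kernel}. For $M=1$, $G$ is bounded, which is all we shall need. It suffices to show that $|\I|\lesssim N^{-c}$ for some $c>0$ and all large $N$.

Fix a small $\e>0$. By \eqref{class}, the blocks with $|x_n|>N^\e$ make a negligible contribution to $\I$. We discard them, so that from now on $|x_n|\le N^\e$.

Lemma \ref{kernel}(a) gives
\[
|\I|\lesssim M^{m+1/2}\sup_t\|f_N\|_{L^2}\|g_L\|_{L^2}.
\]
This is enough if $f=g=z$. When $m\ge1$, it is also enough if $f=z$, or if $L\ge N/C_*$, since $2s>m+\frac12$. Three cases remain.

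\medskip
\emph{Case 1: $m=0$, one factor is $w$, and the other is $z$ at a frequency $\ge N/C_*$.}
By Lemma \ref{kernel}(a),(b), $|\Psi(x,t)|\lesssim\la x\ra^{1/6}\la t\ra^{-1}$. Together with Lemma \ref{kernel}(c), this gives
\[
|G(x_0-x,t)|\lesssim N^{1/6+\e}M^3\la M^3t\ra^{-1}\qquad\text{if }|x|\le N^{2\e}\text{ or }x-x_0\in\Gamma_{1/4}.
\]
For all other $x$, we have $x-x_n\notin\Gamma_{1/10}$ and $|x-x_n|\ge|x|/2$. By \eqref{rep} and Lemma \ref{kernel}(b), the factor $w$ is negligible in $L^2$ on that region. Hence
\[
|\I|\lessapprox N^{1/6+\e}N^{-\rho}N^{-s}=N^{-5/6-3s+\e}\le N^{-1/12+\e}.
\]

\medskip
\emph{Case 2: $f=w$ and $L<N/C_*$, with $L\le N^{1/5}$ if $m=0$ and $g=w$.}
Here $M\sim N$. Let $J=\{t':|t'-t_0|\le N^{\e-1}L\}$. We first show that only $w^J$ matters. Fix $t$, a center $x_n$, a time $t'\notin J$, and the frequency $\eta$ of $g_L$. The integral over the frequency $\xi$ of $w_N$ has the phase
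\[
\Phi=(x_0-x_n)\cdot\xi+(t_0-t)\phi(\xi+\eta)+(t-t')\phi(\xi),
\]
and
\[
\nabla_\xi\Phi=(t_0-t')\nabla\phi(\xi)+O(NL).
\]
Thus \eqref{nsp} applies with $A=N^2|t_0-t'|\ge N^{1+\e}L$ and $\ell=N$. The contribution of $t'\notin J$ is negligible.

The Fourier transform of $w_N^Jg_L$ is supported in $\Gamma_{1/10}$. So we may cut off the symbol of $G$ to $\Gamma_{1/5}$, and Lemma \ref{kernel}(c) gives $\int_0^T\|G(t)\|_{L^\infty}dt\lessapprox N^m$. By \eqref{wbounds}, up to a negligible error,
\[
|\I|\lessapprox N^{m-s+\e}(L/N)^{\alpha/2}\sup_t\|g_L\|_{L^2}.
\]
Now $m-s-\frac\alpha2=-\frac13(1+2(s-m))<-\frac16$ and $\frac\alpha2<\frac5{12}$. For small $\e$, the right side is therefore $O(N^{-1/6}L^{5/12}\sup_t\|g_L\|_{L^2})$. If $g=z$ or $m\ge1$, then $\|g_L\|_{L^2}\lesssim L^{-1/2}$, and we get $N^{-1/6}$. Otherwise $\|g_L\|_{L^2}\lesssim L^{1/4}$ and $L\le N^{1/5}$, and we get $N^{-1/30}$.

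\medskip
\emph{Case 3: $m=0$, $f=g=w$ and $L>N^{1/5}$.}
In Fourier variables,
\begin{equation}\label{four}
\I=\iint\Big(\int_0^{t_0}e^{-it\Omega(\xi,\eta)}dt\Big)\widehat h(\xi+\eta)\,\widehat{w_N}(\xi,0)\,\widehat{w_L}(\eta,0)\,d\xi\,d\eta,
\end{equation}
where $\widehat h(\zeta)$ is $e^{i(x_0\cdot\zeta+t_0\phi(\zeta))}$ times a constant multiple of the symbol of $\p_1P_M$. Thus $\|h\|_{L^2}\lesssim M^2$. If $M\le N^{3/4}$, then $L\ge N/C_*$, and Lemma \ref{tri} gives
\[
|\I|\lessapprox M^2N^{-2-2s}\le N^{-1/2-2s}.
\]
This is a negative power of $N$, since $s>-\frac14$. So we assume $M>N^{3/4}$.

Put $N_0=\min\{L,M\}$ and $\tau=N^{\e-2}/N_0$. Choose $\chi\in C_c^\infty((0,t_0))$ with $0\le\chi\le1$, total variation at most $2$ and $|\chi^{(j)}|\lesssim\tau^{-j}$, such that $\chi=1$ on $[0,t_0]$ except on a set of measure $O(\tau)$. By \eqref{wbounds}, the contribution of $1-\chi$ to the time integral is at most
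\[
C\tau\sup_t\|G\|_{L^2}\|w_N\|_{L^\infty}\|w_L\|_{L^2}\lessapprox\tau M^2L^{-s}\lesssim N^\e L^{1/4}/N_0\lesssim N^{\e-3/20}.
\]
For the rest, the time integral in \eqref{four} is replaced by $\widehat\chi(\Omega)$. This is $O(\la\Omega\ra^{-1})$, and it is negligible where $|\Omega|\gtrsim N^2N_0$. If $L<N/C_*$, then $|\Omega|\sim N^2L$ by \eqref{res}, since $\xi,\eta\in\Gamma$, and we are done.

There remains $L\sim N$, where $N_0\sim M$. Suppose first that $|\xi\wedge\eta|\le2c_2NM$, with $c_2$ a small constant. Then $\eta=\theta\xi+O(c_2M)$, where $|\theta|\sim1$ and $|1+\theta|\sim M/N$. Consequently
\[
\Omega=3\theta(1+\theta)\phi(\xi)+O(c_2N^2M)
\]
has size $N^2M$, and this region is negligible. We may thus insert a smooth cutoff to $|\xi\wedge\eta|\ge c_2NM$, whose derivatives of order $j$ are $O(M^{-j})$.

Let $J=\{t':|t'-t_0|\le1/N\}$. By Lemma \ref{tri} and \eqref{wbounds}, the contribution of $w_N^Jw_L^J$ is
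\[
\lessapprox M^2N^{-2}N^{-2s-\alpha}\lesssim N^{-(2+4s)/3}\le N^{-1/3}.
\]
Finally, consider two blocks with centers $y',y''$, and times $t',t''$ which are not both in $J$. For fixed $t$, the phase in $(\xi,\eta)$ is
\[
\Phi=(x_0-y')\cdot\xi+(x_0-y'')\cdot\eta+(t_0-t)\phi(\xi+\eta)+(t-t')\phi(\xi)+(t-t'')\phi(\eta).
\]
We have $\nabla\Phi=(Z',Z'')+O(N^\e)$, where
\begin{align*}
Z'&=(t_0-t)\nabla\phi(\xi+\eta)+(t-t')\nabla\phi(\xi),\\
Z''&=(t_0-t)\nabla\phi(\xi+\eta)+(t-t'')\nabla\phi(\eta).
\end{align*}
By \eqref{wedge}, $|\nabla\phi(\xi)\wedge\nabla\phi(\eta)|\gtrsim N^3M$. Taking the wedge product of $Z'-Z''$ with $\nabla\phi(\eta)$ and with $\nabla\phi(\xi)$, we obtain
\[
NM(|t-t'|+|t-t''|)\lesssim|Z'|+|Z''|.
\]
Returning to the formula for $Z'$, we deduce that
\[
D:=M^2|t_0-t|+N^2|t-t'|+N^2|t-t''|\lesssim\frac NM(|Z'|+|Z''|).
\]
Since $t'$ or $t''$ lies outside $J$, we have $D\gtrsim M^2/N$. Therefore
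\[
|\nabla\Phi|\gtrsim A:=DM/N\gtrsim N^{1/4}.
\]
The second and third derivatives of $\Phi$ are $O(D/M)$ and $O(D/M^2)$, respectively. So \eqref{nsp} applies with $\ell=M^2/N\ge N^{1/2}$, and this last contribution is negligible. The proof of Proposition \ref{cont} is complete.\qed

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is Proposition \ref{nec}, applied on compact subintervals of $I$. For (ii), take $u_0=w(0)$ from Proposition \ref{linear}, small enough for the solution to exist on $I$. By Proposition \ref{cont}, $\nabla^mu-\nabla^mw$ is continuous. Hence $u$ inherits all the stated properties from $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is contained in Proposition \ref{nec}. Conversely, let $E=\bigcup E_n$, where each $E_n$ is a $G_\delta$ set of zero capacity. The set $S=\bigcup\{(n,0)\}\times E_n$ is admissible, because a ball contains only finitely many of the points $(n,0)$. Apply Theorem \ref{main1}(ii). For the last assertion, recall that zero $\alpha$-capacity implies dimension at most $\alpha$, while compact sets of finite $\alpha$-dimensional Hausdorff measure have zero $\alpha$-capacity.
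\end{proof}

We close the section by justifying the lower bound on $s$.

\begin{proposition}\label{sharp}
Let $m\ge1$ and $-\frac14<s<m-\frac14$. There is a solution with $u_0\in H^s$ such that $\nabla^mu(t)\notin L^\infty(\R^2)$ for every $t\in[-1,1]$.
\end{proposition}

\begin{proof}
Use coordinates in which $\phi=\xi_1^3+\xi_2^3$. Let $\psi_N\ge0$ be a bump function adapted to $[N,N+cN^{-1/2}]\times[0,c]$, with $c$ small. Let $f^N$ have unit $H^s$ norm and Fourier transform proportional to $\psi_N(\xi)+\psi_N(-\xi)$. Set
\[
\ell_t(g)=N^{s+1/4}\int e^{-3iN^2t\xi_1}\psi_N(\xi)\widehat g(\xi)\,d\xi.
\]
The function $\phi(\xi)-3N^2\xi_1$ oscillates by less than $1$ on $\supp\psi_N$. So for $|t|\le1$,
\[
|\ell_t(U(t)f^N)|\gtrsim1,\qquad|\ell_t(g)|\lesssim\min\big\{\|g\|_{H^s},\,N^{s+1/4-m}\|\nabla^mg\|_{L^\infty}\big\}.
\]
By \eqref{bil}, the map $u_0\mapsto z\in C([-1,1]:H^s)$ has a small Lipschitz constant on a small open ball of $H^s$ about the origin. Fix $u_0$ in this ball and a small $\delta>0$, and let $u^N$ be the solution with datum $u_0+\delta f^N$. Since $\ell_t(u(t))\to0$ uniformly as $N\to\infty$, we get $|\ell_t(u^N(t))|\gtrsim\delta$ for large $N$. Hence $\inf_{|t|\le1}\|\nabla^mu^N(t)\|_{L^\infty}\to\infty$.

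For each $n$, the data with $\|\nabla^mu(t)\|_{L^\infty}>n$ for all $|t|\le1$ therefore form a dense subset of the ball. This subset is open, by lower semicontinuity and compactness. Baire's theorem completes the proof.
\end{proof}

\section{Proof of nonlinear smoothing for general $k$ and $d$}\label{s5}

In the range \eqref{range}, no special structure of the datum is needed.

\begin{proposition}\label{general}
Assume \eqref{range}, and let $u\in C([-T,T]:H^s(\R^d))$ solve \eqref{duh}. Then $\nabla^mz$ is bounded and continuous on $\R^d\times[-T,T]$.
\end{proposition}

\begin{proof}
Let $r=\max\{2,d-1\}$ and $\frac1q=\frac12+\frac1r$. Since $s\ge\frac d2-\frac1k$, we have $H^s\subset L^{kr}$, and so $u^{k+1}\in C([-T,T]:L^q)$. For a suitable $C=C(k)$ and $N>C$, the operator $P_N$ annihilates $(u_{\le N/C})^{k+1}$. Hence H\"older's inequality gives
\[
\|P_N(u^{k+1})\|_{L^q}\lesssim\|u_{>N/C}\|_{L^2}\|u\|_{L^{kr}}^k\lesssim N^{-s}.
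\]
Let $G_N(t)$ be the kernel of $\p_1U(t)$, smoothly localized to $|\xi|\sim N$. We claim that
\begin{equation}\label{Gq}
\int_{-T}^T\|G_N(t)\|_{L^{q'}}\,dt\lessapprox N^{(d-1)/2}.
\end{equation}
For $d=2$ we have $q'=\infty$, and \eqref{Gq} follows from Lemma \ref{kernel}(a).

For $d\ge3$, consider the part of $G_N$ with $|\xi_1|\sim\lambda N$, where $\lambda\lesssim1$ is dyadic. Its $L^2$ norm is $O(\lambda N(\lambda N^d)^{1/2})$. By \eqref{slab}, its $L^\infty$ norm is $O(\lambda^2N^{d+1}\la\lambda N^3t\ra^{-(d-1)/2})$. Since $1-\frac2{q'}=\frac2{d-1}$, its $L^{q'}$ norm is at most
\[
C\lambda N(\lambda N^d)^{1/q}\la\lambda N^3t\ra^{-1}.
\]
Integrating in $t$ and summing in $\lambda$ gives $O(N^{d/q-2}\log N)$. This proves \eqref{Gq}, because $\frac dq-2=\frac d2+\frac d{d-1}-2\le\frac{d-1}2$.

It follows that $\|\nabla^mz_N\|_{L^\infty_{x,t}}\lessapprox N^{m+(d-1)/2-s}$, which is summable. Each $\nabla^mz_N$ is continuous, so the sum is continuous too.
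\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the results recalled in the introduction and by scaling, small data have solutions on $I$. Proposition \ref{general} reduces all assertions about $u$ to the same assertions about $U(t)u_0$. Thus (i) and (ii) follow from Propositions \ref{nec} and \ref{linear}.

Now let $s=m+\frac d2$, so that $\alpha=0$, and let $S=\{(x_n,t_n)\}$ be closed and countable. With $\delta_0$ the Dirac mass at the origin, put
\[
W=\sum_{j\ge3}\frac1j\,P_{2^j}w[0,\delta_0].
\]
Each $P_{2^j}w[0,\delta_0]$ has $H^s$ norm $O(1)$, so $W(0)\in H^s$. By \eqref{rep},
\[
\p_1^mW(x,t)=\sum_{j\ge3}j^{-1}\Psi(2^jx,8^jt)
\]
for a fixed $\Psi$ with $\Psi(0,0)>0$. Let $\varrho=|x|+|t|^{1/3}$. We have $\Psi(2^jx,8^jt)=\Psi(0,0)+O(2^j\varrho)$ when $2^j\varrho\le1$. Otherwise $\Psi(2^jx,8^jt)=O((2^j\varrho)^{-1})$, by Lemma \ref{kernel}(c), and the same decay holds for the other derivatives of order $m$. Hence $\nabla^mW$ is continuous off the origin and bounded outside any neighborhood of it, and
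\[
\p_1^mW(x,t)=\Psi(0,0)\sum_{j\ge3,\ 2^j\varrho\le1}j^{-1}+O(1).
\]
In particular, $\p_1^mW$ is bounded below and tends to $+\infty$ at the origin.

Take $w(x,t)=\sum_n\e_nW(x-x_n,t-t_n)$, with $\e_n>0$ decreasing fast enough, and let $u_0=w(0)$. Then $\nabla^mw$ is continuous off $S$, and $\p_1^mw\to+\infty$ at every point of $S$. Since $t_n\ne0$, the function $\nabla^mu_0$ is bounded, and $u_0$ is smooth by \eqref{smooth}. Finally, Lemma \ref{kernel}(b) gives
\[
\big\|\la x\ra^rP_Nw[x_n,\delta_{t_n}](0)\big\|_{L^2}\lesssim N^{-s}\big(\la x_n\ra+N^2|t_n|\big)^r\qquad(r\ge0).
\]
Therefore $\la x\ra^ru_0\in L^2$ for all $r<s/2$.
\end{proof}

\end{document}
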